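\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{result}{Result}
\numberwithin{equation}{section}
\newcommand{\Qs}{\mathfrak s}
\newcommand{\Qr}{\mathfrak r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Orb}{\mathcal O}
\newcommand{\A}{\mathcal A}

\begin{document}
\title[Equal ribbon Schur $Q$-functions]{Composition of complements and the classification of equal ribbon Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when two ribbons have the same Schur $Q$-function. The answer involves a new operation on skew diagrams, composition of complements, which turns equalities of ribbon Schur functions into equalities of ordinary skew Schur $Q$-functions. This operation gives a counterexample with $12$ cells to the classification conjectured by Barekat and van Willigenburg. We prove that it accounts, together with the previously known operations, for every equality of ribbon Schur $Q$-functions.
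\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Billera, Thomas and van Willigenburg \cite{BTvW} classified the equalities among ribbon Schur functions $r_\alpha$ by means of an operation $\circ$, and their theorem underlies later work on general skew shapes \cite{MvW,RSvW}. Much less is known for Schur $Q$-functions. Salmasian \cite{Sal} decided when a skew Schur $Q$-function equals a non-skew one. Barekat and van Willigenburg \cite{BvW} introduced composition of transpositions, $\bullet$, and proved that the factors of a $\bullet$-product can be transposed and rotated independently without changing its Schur $Q$-function. They also conjectured a description, in terms of $\bullet$ and $\circ$, of all equalities among ribbon Schur $Q$-functions $\Qr_\alpha$, and proved its sufficiency. Gillespie and Salois \cite{GS} have since distinguished several families of near-ribbons, but to our knowledge the ribbon problem has remained where \cite{BvW} left it. Here we solve it.

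Section~\ref{sec:diagrams} introduces \emph{composition of complements}, $\diamond$, and proves two combinatorial lemmas. Section~\ref{sec:Q} recalls the algebra $\Omega$ of Schur $Q$-functions and reduces it modulo $2$. In Section~\ref{sec:skew} we find new equalities among the ordinary skew Schur $Q$-functions $\Qs_D$. Theorem~\ref{thm:diamond} reads as follows.

\begin{result}
If $r_\gamma=r_\delta$, then $\Qs_{\gamma\diamond D}=\Qs_{\delta\diamond D}$ for every skew diagram $D$.
\end{result}

One instance is $\Qr_{3111231}=\Qr_{32151}$, which disproves the conjecture of \cite{BvW}; see Example~\ref{ex:counter}. Section~\ref{sec:ribbons} is devoted to the classification, Theorem~\ref{thm:main}. Write $\Orb(D)$ for the orbit of $D$ under transposition and antipodal rotation.

\begin{result}
Two ribbons satisfy $\Qr_\alpha=\Qr_\beta$ if and only if
\begin{align*}
\alpha&=\alpha_1\bullet\cdots\bullet\alpha_j\bullet(\gamma\ast\zeta)\bullet\varepsilon_1\bullet\cdots\bullet\varepsilon_l,\\
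\beta&=\beta_1\bullet\cdots\bullet\beta_j\bullet\omega\bullet\eta_1\bullet\cdots\bullet\eta_l
\end{align*}
for some $j,l\ge0$, some $\ast\in\{\circ,\diamond\}$, and ribbons with $\alpha_i,\beta_i\in\{2,11\}$, $r_\gamma=r_\delta$, $\omega\in\Orb(\delta\ast\zeta)$ and $\eta_i\in\Orb(\varepsilon_i)$.
\end{result}

We borrow two ideas. Deriving equalities from an algebra map follows \cite{BvW,RSvW}. Comparing a ribbon with its reversal, position by position, in order to find a period follows \cite{BTvW}. The coefficient comparisons available there fail in $\Omega$, whose generators are dependent. We replace them by congruences modulo $2$ and $4$, which lead to colourings governed by a theorem of Gallai \cite{Gal}.

\section{Diagrams}\label{sec:diagrams}

A \emph{ribbon} is a connected skew diagram without a $2\times2$ square. We name it by the composition listing its row lengths from the top. Its \emph{size} $|\alpha|$ is its number of cells.

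\subsection{Operations on diagrams}
Let $D^t$ be the transpose of a skew diagram $D$, let $D^\circ$ be its rotation by $180$ degrees, and call $\bar D=(D^t)^\circ$ its \emph{complement}. The members of $\Orb(D)=\{D,D^t,D^\circ,\bar D\}$ are the \emph{images} of $D$.

Place $D_1$ northeast of $D_2$, corner to corner. Moving $D_1$ one cell west gives $D_1\cdot D_2$, and moving it one cell south gives $D_1\odot D_2$. If $\bigstar$ is one of these operations, $\bar\bigstar$ denotes the other, so that $\overline{D_1\bigstar D_2}=\bar D_1\bar\bigstar\bar D_2$. A ribbon has a unique expression $\alpha=\square\bigstar_1\square\bigstar_2\cdots\bigstar_{n-1}\square$ in single cells. Using $n$ blocks in each case, put
\begin{align*}
\alpha\circ D&=D\bigstar_1D\bigstar_2D\bigstar_3D\bigstar_4\cdots,\\
\alpha\bullet D&=D\bigstar_1D^t\bigstar_2D\bigstar_3D^t\bigstar_4\cdots,\\
\alpha\diamond D&=D\bar\bigstar_1\bar D\bigstar_2D\bar\bigstar_3\bar D\bigstar_4\cdots.
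\end{align*}
The first two operations are those of \cite{BTvW,RSvW} and \cite{BvW}. The third is \emph{composition of complements}. By \cite[Section 2.2]{BvW}, $\bullet$ is associative, and every image of $\alpha\bullet D$ has the form $\alpha'\bullet D'$ with $\alpha'\in\Orb(\alpha)$ and $D'\in\Orb(D)$.

\begin{example}\label{ex:diamond}
The complement of $31$ is $112$, so
\[21\diamond31=31\cdot112\cdot31=3111231,\qquad 12\diamond31=31\odot112\odot31=32151.\]
\end{example}

\subsection{Ribbons as words}
We identify a ribbon of size $n$ with the word $x=x_1\cdots x_{n-1}$ over $\F$ in which $x_i=1$ exactly when $\bigstar_i$ is $\cdot$. Then $x^\circ$ is the reversed word and $\bar x=x+1$. We write $x[i,j]=x_{i+1}\cdots x_{j-1}$, a ribbon of size $j-i$. Sums of words are taken position by position, where both are defined. We call $x$ a \emph{palindrome} if $x^\circ=x$, and an \emph{antipalindrome} if $x^\circ=\bar x$; the latter forces $n$ to be odd. The \emph{twist} $\tilde x=x\diamond\square$ has letters $x_a+a$. It takes antipalindromes to palindromes.

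Let $L$ be a subgroup of $\Z$. ``Off $L$'' means at the positions not in $L$. A function is \emph{$L$-periodic} if, where defined, it is constant on each coset other than $L$. We then regard it as a function on $\Z\setminus L$. To $x$ we attach the functions
\[\rho_s(a)=x_a+x_{s-a}\quad(0<a<s\le n),\qquad \kappa_p(a)=x_a+x_{a+p}\quad(0<a<n-p).\]

Suppose $m$ divides $n$ and $\zeta=x[0,m]$. Then $x$ has the form $\gamma\circ\zeta$ exactly when $\kappa_m=0$ off $m\Z$, and the form $\gamma\diamond\zeta$ exactly when $\kappa_m=1$ off $m\Z$. We call $x$ \emph{$m$-folded} if it has the form $\gamma\bullet\zeta$. For $m<n$ this says that $\rho_{2m}=1$ and $\kappa_{2m}=0$ off $m\Z$, a property preserved by the twist.

\subsection{Preliminary properties of periods and colourings}
Given $L$, call a positive $p\in L$ a \emph{step} of $x[0,s]$ if $\kappa_p$ is $L$-periodic on the interval $(0,s-p)$. In that case $x[0,s]$ has period $2p$ off $L$. We use the theorem of Fine and Wilf \cite{FW}: a sequence with periods $p,p'$ and length at least $p+p'-\gcd(p,p')$ has period $\gcd(p,p')$.

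\begin{lemma}\label{lem:steps}
Let $x$ have size $n$, and let $n,s,k,m$ be positive elements of $L=\ell\Z$ with $s\le n$.
\begin{enumerate}
\item[(a)] If $k<s$ and $\rho_k,\rho_s$ are $L$-periodic, then $s-k$ is a step of $x[0,s]$.
\item[(b)] Suppose $m$ divides $s$ and $n$, $s\ge\min(2m,n)$, and $\kappa_{2m}=0$ off $L$. Let $B\subseteq(0,s)$ be a nonempty set of steps of $x[0,s]$ with $B=s-B$. If $m$ is a step of $x[0,s]$, or if $\gcd B$ divides $m$, then $d=\gcd(m,B)$ is a step of $x$.
\item[(c)] Suppose $m$ is a step of $x$, and $\rho_s$ is $L$-periodic for a multiple $s\ge2m$ of $m$. Then, off $L$, the function $\kappa_m$ is even and $\rho_h=\rho_s+\frac{h-s}{m}\kappa_m$ for all positive multiples $h\le n$ of $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\kappa_{s-k}(a)=\rho_k(k-a)+\rho_s(k-a)$.

(b) A number $p$ is a step of $x[0,s]$ exactly when, along each nontrivial coset, the $s/\ell-1$ values of $\kappa_\ell$ have period $p/\ell$. So the gcd of two steps with sum at most $s$ is a step. Apply this to each pair $k,s-k\in B$, and then to the resulting steps, which are at most $s/2$. Thus $\gcd B$ is a step of $x[0,s]$. If it does not divide $m$, then $m\le s/2$ is a step, so in all cases $d$ is a step of $x[0,s]$. If $s=n$ we are done. Otherwise, off $L$, the word $x$ has period $2m$ and its prefix $x[0,2m]$ has period $2d$, so $x$ has period $2d$. Hence $\kappa_d$ has period $d$ off $L$, and it is $L$-periodic on $(0,d)$.

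(c) Extend $x$ to $\Z\setminus L$ by $x_{a+m}=x_a+\kappa_m(a)$. Then $\rho_s(a+m)+\rho_s(a)=\kappa_m(a)+\kappa_m(-a)$, and the left side vanishes for $0<a<m$. So $\kappa_m$ is even, the extended $\rho_s$ is $L$-periodic, and $\rho_{h+m}=\rho_h+\kappa_m$.
\end{proof}

Let $H$ be a subgroup of a finite cyclic group $C$. Call a colouring $c$ of $C\setminus H$ \emph{admissible} if $c(-a)=c(a)$ and no three elements with sum zero have three different colours. For such a colouring,
\begin{equation}\label{eq:shift}
c(k)\notin\{c(a),c(a+k)\}\quad\Longrightarrow\quad c(a)=c(a+k).
\end{equation}
Gallai's theorem \cite{Gal,GyS} states that if the edges of a complete graph on at least two vertices are coloured with no three-coloured triangle, then the vertices can be partitioned into at least two parts with at most two colours on the edges between parts. We need a version in which $H$ is uncoloured.

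\begin{lemma}\label{lem:gallai}
Let $c=(\chi,\rho):C\setminus H\to\F^2$ be admissible, with $\chi$ nonconstant and $H$-periodic. Then at most two colours occur off some proper subgroup $L\supseteq H$.
\end{lemma}

\begin{proof}
Form the graph on $C/H$ joining $a$ and $b$ when $\chi(a-b)=1$. Let $T$ consist of the $t\in C$ such that $\chi(a+t)=\chi(a)$ whenever $a,a+t\notin H$. Equivalently, exchanging the vertices $0$ and $t$ is an automorphism. Exchangeability is a translation invariant equivalence relation, so $T$ is a subgroup containing $H$, and $\chi$ is constant on $T\setminus H$. In particular $T\ne C$.

Let $a\notin T$. There are $b,b'\notin H$ with $a+b+b'=0$ and $\chi(a)=\chi(b)\ne\chi(b')$. If $b'\notin T$, the triple $(a+t,b,b'-t)$ gives $c(a+t)=c(b)$ for all $t\in T$. If $b'\in T$, then by \eqref{eq:shift} the colouring of $a+T$ is invariant under $T\setminus H$, which generates $T$. Hence $c$ is $T$-periodic.

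Choose $L$ maximal among the proper subgroups containing $T$ for which $c$ is $L$-periodic. Colour the complete graph on $C/L$ by differences. If three colours occur, then by Gallai's theorem one of them forms a disconnected graph. The elements of that colour generate with $L$ a larger proper subgroup $L'$, and $c$ is $L'$-periodic by \eqref{eq:shift}. This contradicts maximality.
\end{proof}

\section{\texorpdfstring{Skew Schur $Q$-functions}{Skew Schur Q-functions}}\label{sec:Q}

Let $\Lambda$ be the ring of symmetric functions, with power sums $p_k$. Define $q_j$ by $\sum_jq_jt^j=\exp(2\sum_{k\text{ odd}}p_kt^k/k)$, and let $\Omega=\Z[q_1,q_2,\ldots]$. By \cite[III.8]{Mac}, the products of distinct $q_j$, $j\ge1$, form a $\Z$-basis of $\Omega$; both $p_1,p_3,\ldots$ and $q_1,q_3,\ldots$ freely generate $\Omega\otimes\mathbb Q$; and
\begin{equation}\label{eq:euler}
q_j^2=2\sum_{0\le i<j}(-1)^{j-i-1}q_iq_{2j-i}.
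\end{equation}
The homomorphism $\Lambda\to\Omega$, $h_j\mapsto q_j$, sends the skew Schur function $s_D$ to the \emph{ordinary skew Schur $Q$-function} $\Qs_D$. For a ribbon $\alpha$ these are written $r_\alpha$ and $\Qr_\alpha$. By \cite[Proposition 3.3]{BvW}, $\Qs_D$ depends only on $\Orb(D)$, and
\begin{equation}\label{eq:mult}
\Qs_D\Qs_E=\Qs_{D\cdot E}+\Qs_{D\odot E}.
\end{equation}
The $|\alpha|$-th power of a single variable has coefficient $2$ in $\Qr_\alpha$ \cite[Section 5.1]{BvW}.

\subsection{Signed ribbon functions}
Let $\ell(x)$ be the number of rows of $x$, and put $R_x=(-1)^{\ell(x)-1}\Qr_x$. Then \cite[Proposition 3.3]{BvW} gives
\begin{equation}\label{eq:expand}
R_x=\sum_\beta(-1)^{\ell(\beta)-1}q_{\beta_1}q_{\beta_2}\cdots,
\end{equation}
summed over the compositions $\beta$ of $|x|$ such that $x_i=1$ at every proper partial sum $i$ of $\beta$. Also $R_{x^t}=(-1)^{|x|-1}R_x$ and $R_{u\odot v}-R_{u\cdot v}=R_uR_v$. Changing one letter at a time, we obtain for $x,y$ of size $n$
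\begin{equation}\label{eq:tele}
R_x-R_y=\sum_{p:\,x_p\ne y_p}(-1)^{x_p}R_{x[0,p]}R_{y[p,n]}.
\end{equation}
For odd $k$, the derivation $\partial_k=\frac k2\,\partial/\partial p_k$ satisfies $\partial_kq_j=q_{j-k}$. By \eqref{eq:expand}, $\partial_kR_x$ depends only on $|x|-k$ and on the first and last $|x|-k$ letters of $x$.

\subsection{Reduction modulo 2}
By \eqref{eq:euler} and the basis above,
\[\Ob=\Omega/2\Omega=\F[q_1,q_2,\ldots]/(q_1^2,q_2^2,\ldots).\]
Every element without constant term has square zero in $\Ob$. For such $f\in\Omega$ put $f^{[2]}=f^2/2\in\Omega$. We have
\begin{equation}\label{eq:dp}
(f+g)^{[2]}=f^{[2]}+fg+g^{[2]},\qquad (fg)^{[2]}=f^{[2]}g^2.
\end{equation}
So this operation descends to $\Ob$, where it kills products of two elements of positive degree. If $|x|=2h$, take $y=x^t$ in \eqref{eq:tele}. The terms $p$ and $2h-p$ are equal, and halving gives
\begin{equation}\label{eq:square}
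R_x=\pm R_{x[0,h]}^{[2]}+\sum_{p<h:\ x_p=x_{2h-p}}\pm R_{x[0,p]}R_{x[0,2h-p]}.
\end{equation}

Given a ribbon $w$ of size $n$, put $g_a=R_{w[0,a]}$ for $1\le a\le n$, and $g_a=q_a$ for $a>n$. Since $g_a-q_a$ is a polynomial in $q_1,\ldots,q_{a-1}$, the products $g_\mu=\prod_{a\in\mu}g_a$ over finite sets $\mu$ form a basis of $\Ob$. We call it the \emph{prefix basis} of $w$. In this basis, each $R_x$ is $g_{|x|}$ plus products of at least two generators.

\begin{lemma}\label{lem:middle}
If $|u|=|v|$ and $\Qr_{u\odot v}=\Qr_{u\cdot v}$, then $v=u^t$.
\end{lemma}

\begin{proof}
Let $h=|u|$ and use the prefix basis of $w=u\odot v$. As $R_uR_v=\pm2R_w$, we have $g_hR_v=0$ in $\Ob$, which forces $R_v=g_h$ there. Thus $R_v=R_u+2f$ in $\Omega$, and $R_w=g_h^{[2]}+g_hf$ in $\Ob$. By \eqref{eq:square}, the sum of $g_pg_{2h-p}$ over $p<h$ with $w_p=w_{2h-p}$ is a multiple of $g_h$. Hence this sum is empty.
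\end{proof}

\section{\texorpdfstring{Equality of ordinary skew Schur $Q$-functions}{Equality of ordinary skew Schur Q-functions}}\label{sec:skew}

We use the following known results.
\begin{enumerate}
\item[(K1)] The rule $r_\alpha r_\beta=r_{\alpha\cdot\beta}+r_{\alpha\odot\beta}$ generates all relations among the $r_\alpha$ \cite[Proposition 2.2]{BTvW}. The same rule and the equalities $\Qr_{2m}=\Qr_{1^{2m}}$ generate all relations among the $\Qr_\alpha$ \cite[Theorem 3.9]{BvW}.
\item[(K2)] We have $r_\gamma=r_\delta$ if and only if $\gamma=\gamma_1\circ\cdots\circ\gamma_k$ and $\delta=\delta_1\circ\cdots\circ\delta_k$ with $\delta_i\in\{\gamma_i,\gamma_i^\circ\}$ \cite[Theorem 4.1]{BTvW}.
\item[(K3)] The assignment $\Qr_\alpha\mapsto\Qs_{\alpha\bullet D}$ is a ring endomorphism of $\Omega$, and it depends only on $\Orb(D)$ \cite[Proposition 4.8, Theorem 4.10]{BvW}.
\end{enumerate}
The case of $\circ$ in the next theorem follows from \cite[Section 7]{RSvW}; the case of $\diamond$ is new.

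\begin{theorem}\label{thm:diamond}
Let $D$ be a skew diagram and $\ast\in\{\circ,\diamond\}$. Then $r_\alpha\mapsto\Qs_{\alpha\ast D}$ defines a ring homomorphism $\Lambda\to\Omega$. In particular, $r_\gamma=r_\delta$ implies $\Qs_{\gamma\ast D}=\Qs_{\delta\ast D}$.
\end{theorem}

\begin{proof}
Let $X=\alpha\ast D$ and $Y=\beta\ast D$. The diagram $(\alpha\bigstar\beta)\ast D$ is $X\bar\bigstar\bar Y$ if $\ast=\diamond$ and $|\alpha|$ is odd, and it is $X\bigstar Y$ otherwise. Since $\Qs_{\bar Y}=\Qs_Y$, \eqref{eq:mult} gives $\Qs_{(\alpha\cdot\beta)\ast D}+\Qs_{(\alpha\odot\beta)\ast D}=\Qs_X\Qs_Y$. Now apply (K1).
\end{proof}

\begin{corollary}\label{cor:twist}
The assignment $\Qr_x\mapsto\Qr_{\tilde x}$ is a graded automorphism of $\Omega$.
\end{corollary}

\begin{proof}
It respects the multiplication rule, by the case $D=\square$. It respects the other relations in (K1), since twisting commutes with complementation. It is its own inverse.
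\end{proof}

\begin{example}\label{ex:counter}
As $r_{21}=r_{12}$, Example~\ref{ex:diamond} gives $\Qr_{3111231}=\Qr_{32151}$. To check this directly, note that $3212$ and $11231$ are complements, and that
\[\Qr_{3212}\Qr_{31}=\Qr_{321231}+\Qr_{32151},\qquad \Qr_{31}\Qr_{11231}=\Qr_{3111231}+\Qr_{321231}.\]
In view of (K2), \cite[Conjecture 5.11]{BvW} asserts that if $\Qr_\alpha=\Qr_\beta$, then $\alpha$ and $\beta$ have $\bullet$-factorizations whose corresponding factors are images of each other, except for one pair with the same ribbon Schur function. The word of $\alpha=3111231$ is $x=00111101001$. It is not $2$- or $4$-folded, as $x_3=x_5$. It is not $3$- or $6$-folded, as $x_4=x_8$. So $\alpha$ has no nontrivial $\bullet$-factorization, and the conjecture would force $\beta\in\Orb(\alpha)$ or $r_\beta=r_\alpha$. Then $\beta$ would have $6$ or $7$ rows, whereas $32151$ has $5$. The conjecture is therefore false, although this pair lies in the range reported as checked in \cite{BvW}.
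\end{example}

For ribbon blocks, the homomorphisms above are injective, apart from the cases where $\circ$ or $\diamond$ produces a folded ribbon.

\begin{proposition}\label{prop:cancel}
Let $\gamma,\delta,\zeta$ be ribbons.
\begin{enumerate}
\item[(a)] If $\Qr_{\gamma\bullet\zeta}=\Qr_{\delta\bullet\zeta}$, then $\Qr_\gamma=\Qr_\delta$.
\item[(b)] Let $(\ast,\zeta')$ be $(\circ,\zeta)$ or $(\diamond,\bar\zeta)$. If $\zeta'\ne\zeta^t$ and $\Qr_{\gamma\ast\zeta}=\Qr_{\delta\ast\zeta}$, then $r_\gamma=r_\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=|\zeta|$. For each of the three operations put $f_j=R_{j\ast\zeta}$, where $j$ is the ribbon with one row. Up to sign, $f_j$ is the image of $q_j$ or $h_j$. So we need the algebraic independence of $f_1,f_3,\ldots$ in (a), and of all the $f_j$ in (b).

The words $j\ast\zeta$ are prefixes of one word of period $2d$, so $\partial_{k+2d}f_{j+2}=\partial_kf_j$. Group the rows of the Jacobian matrix as $\{f_{2i-1},f_{2i}\}$ and its columns as $2(i-1)d<k<2id$. The matrix is block triangular with identical diagonal blocks. As $f_1$ is nonconstant, (a) follows.

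For (b) it suffices that $f_1,f_2$ be independent. Otherwise, by homogeneity, $\Qr_{2\ast\zeta}$ is a constant multiple of $\Qr_\zeta^2$. Setting all variables but one to zero shows that the constant is $\frac12$. Then $\Qr_{\zeta\odot\zeta'}=\Qr_{\zeta\cdot\zeta'}$, and Lemma~\ref{lem:middle} gives $\zeta'=\zeta^t$.
\end{proof}

\section{\texorpdfstring{Ribbon Schur $Q$-functions}{Ribbon Schur Q-functions}}\label{sec:ribbons}

Our goal is to show that two ribbons with the same Schur $Q$-function are built from a common block, so that Proposition~\ref{prop:cancel} applies. Reduction modulo $2$ does most of the work. It cannot distinguish palindromes, so we treat these first.

\subsection{Palindromes}
In this subsection, a word has value $0$ at a non-integer position. Let $x$ be a palindrome of size $h$, and pair each $\beta$ in \eqref{eq:expand} with its reversal. A self-reversed $\beta$ with at least four parts contributes a multiple of $4$. Hence $R_x\equiv q_h\pmod2$, and in $\Ob$
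\[\tfrac12(R_x-q_h)=\sum_{\{\beta,\beta^\circ\},\ \beta\ne\beta^\circ}q_{\beta_1}q_{\beta_2}\cdots+\sum_{1\le j\le h/2}x_jq_j^{[2]}q_{h-2j}.\]
By \eqref{eq:euler}, the coefficients of the basis elements $q_aq_b$ and $q_aq_bq_c$ of degree $h$ in this expression are, respectively,
\begin{gather}
x_a+x_{a/2}+x_{b/2}+x_{h/2},\label{eq:two}\\
x_ax_b+x_ax_c+x_bx_c+x_{(a+b)/2}+x_{(a+c)/2}+x_{(b+c)/2}.\label{eq:three}
\end{gather}
In particular, all palindromes of one size have the same $R_x$ in $\Ob$. By Corollary~\ref{cor:twist}, so do all antipalindromes of one size.

\begin{lemma}\label{lem:pal}
Let $x,y$ have size $h\in H=m\Z$ and be both palindromes or both antipalindromes. Suppose $\chi=x+y$ is $H$-periodic and nonconstant off $H$. Let $U\subseteq\Ob_h$ be spanned by $R_x$, the spaces $\Ob_j\Ob_{h-j}$ with $j\in H$ and $0<j<h$, and, if $h/2\in H$, the elements $f^{[2]}$ with $f\in\Ob_{h/2}$. If the class $E$ of $\frac12(R_x-R_y)$ lies in $U$, then $m$ has a divisor $d$, with $1<d<m$, such that $x$ is $d$-folded and $\chi$ is constant off $d\Z$.
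\end{lemma}

\begin{proof}
Twisting both words, or complementing $y$, preserves the hypotheses and the conclusion. So assume that $x,y$ are palindromes and $\chi(1)=0$. Note that $\chi$ is even. A monomial $q_aq_b$ or $q_aq_bq_c$ with all indices off $H$ occurs neither in $R_x=q_h$ nor in $\Ob_j\Ob_{h-j}$ for $j\in H$, $0<j<h$.

Suppose $h/2\in H$. By \eqref{eq:euler} and \eqref{eq:dp}, the coefficient of $q_aq_{h-a}$ in $E$ is independent of $a\notin H$. By \eqref{eq:two} it is $\chi(a)+\chi(h/2)$, because $\chi(a/2)=\chi((h-a)/2)$. This is impossible. So $h/2\notin H$, and \eqref{eq:two} and \eqref{eq:three} agree for $x$ and $y$ whenever the indices $a,b,c$ are off $H$. Thus
\begin{equation}\label{eq:halves}
\chi(a)+\chi(a/2)+\chi((h-a)/2)=\chi(h/2)\qquad(a\notin H),
\end{equation}
the case $a=h/2$ being trivial. Let $\Delta=\{a\in(0,h)\setminus H:\chi(a)=1\}$ and $d=\gcd\Delta$. Since $\chi$ is even and $H$-periodic, $d$ is a proper divisor of $m$. We claim that $d>1$.

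\emph{Case 1: $h$ is even.} Then $m$ is even. For odd $a$, \eqref{eq:halves} gives $\chi(a)=\chi(h/2)=\chi(1)=0$. So $d$ is even.

\emph{Case 2: $h$ is odd.} Now \eqref{eq:halves} gives $\chi((h-a)/2)=\chi(a)$ for odd $a\notin H$. Put $f(a)=x_a+a\in\F$, so that $f(h-a)\ne f(a)$. Let $a+b+c=h$, with $a,b,c\notin H$ and $\chi(a)=\chi(b)\ne\chi(c)$. Then $a\ne b$, since $\chi(h-2a)=\chi(a)$. Comparing \eqref{eq:three} for $x$ and $y$ gives $x_a+x_b=c$ if $\chi(c)=1$, and $x_a+x_b+1=a+b$ if $\chi(c)=0$. Either way $f(a)\ne f(b)$. Applying this to the triple $(a,s-a,h-s)$, for $0<a<s<m$, we find
\begin{enumerate}
\item[(i)] $f(a)\ne f(s-a)$ if $s\in\Delta$ and $a,s-a\notin\Delta$;
\item[(ii)] $f(s)=f(s-a)$ if $a\in\Delta$ and $s,s-a\notin\Delta$.
\end{enumerate}

For $\min\Delta\le s<m$ let $d_s=\gcd(\Delta\cap[1,s])$. We show by induction that $d_s>1$, and that on $[1,s]\setminus d_s\Z$ the function $f$ agrees with a function $\phi$ of the residue modulo $d_s$ satisfying $\phi(-a)\ne\phi(a)$. For $s=\min\Delta$ this is (i). Let $e=d_{s-1}$. If $e$ divides $s$ there is nothing to prove. If $e\nmid s$ and $s\notin\Delta$, use (ii) with $a=\min\Delta$. If $e\nmid s$ and $s\in\Delta$, then (i) gives $\phi(a)=\phi(a-s)$ for $a\not\equiv0,s\pmod e$. Were $s$ prime to $e$, we would get $\phi(s)=\phi(2s)=\cdots=\phi((e-1)s)=\phi(-s)$. So $d_s=\gcd(e,s)>1$, and off $d_s\Z$ the function $\phi$ depends only on the residue modulo $d_s$. This completes the induction, and $d=d_{m-1}>1$.

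Finally let $k\in\Delta$ and $a+b=k$ with $a,b\notin d\Z$. Comparing \eqref{eq:three} for the triple $(a,b,h-k)$ gives $\rho_k(a)=\chi(k/2)$; if $a=b$, both sides are zero. So $\rho_k$ is constant off $d\Z$, as is $\rho_h$. By Lemma~\ref{lem:steps}(a),(b), $d$ is a step of $x$ for $L=d\Z$. Since $\chi(h/2)=0$, \eqref{eq:halves} shows that some $k\in\Delta$ has $k/2\in\Delta$. Lemma~\ref{lem:steps}(c) gives $\rho_{2d}=\rho_k=1$ off $d\Z$. So $x$ is $d$-folded.
\end{proof}

\subsection{Null factors}
From now until Theorem~\ref{thm:main}, fix ribbons $w,w'$ of size $n$ with $\Qr_w=\Qr_{w'}$. The symbols $\rho_s,\kappa_p,g_a$ refer to $w$, and all subgroups of $\Z$ are assumed to contain $n$. We need a weak form of equality that passes to subwords.

An \emph{$H$-factor} is a word obtained from an image of $w[i,j]$ or $w'[i,j]$, where $i,j\in H$, by changing any letters at positions in $H$. Let $A_H\subseteq\Ob$ be the subalgebra generated by the $g_h$ with $h\in H$. Then $\Ob$ is a free $A_H$-module on the $g_\mu$ with $\mu\cap H=\emptyset$. Write $[\mu]_H:\Ob\to A_H$ for the coefficient of $g_\mu$. The map $\pi_H=[\emptyset]_H$ is a ring homomorphism, and we abbreviate $\pi_H(R_z)$ to $\pi_H(z)$. Note that $[\mu]_H$ vanishes in degrees belonging to $H$ unless the sum of $\mu$ lies in $H$.

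\begin{definition}
An \emph{$H$-test} is a map $\tau$ from $H$-factors to $A_H$ with the following properties, whenever the words involved are $H$-factors.
\begin{enumerate}
\item[(T1)] $\tau(w[0,h])=0$, and $\tau(z)=\tau(z')$ if $\Qr_z=\Qr_{z'}$.
\item[(T2)] $\tau(u\odot v)+\tau(u\cdot v)=\pi_H(u)\tau(v)+\tau(u)\pi_H(v)$.
\item[(T3)] $\tau(z)+\tau(z')\in\F$ if $z,z'$ have the same size and are both palindromes or both antipalindromes.
\item[(T4)] $\tau(u\odot u^t)+\pi_H(u)\tau(u)\in\F$.
\end{enumerate}
Write $\tau_0(z)$ for the constant term of $\tau(z)$. An $H$-factor $z$ is \emph{$H$-null} if $\tau_0(z)=0$ for every $H$-test $\tau$.
\end{definition}

By (T1), $w'$ is $H$-null. By (T1) and (T2), $\tau_0$ is unaffected by taking images or changing letters in $H$. If $z$ agrees with $w$ off $H$, then, as in \eqref{eq:tele},
\begin{equation}\label{eq:ttele}
\tau(z)=\sum_{p:\,z_p\ne w_p}g_p\,\tau(z[p,|z|]).
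\end{equation}

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}
\item[(a)] If $\mu$ consists of two or three numbers off $H$ with sum in $H$, then $z\mapsto[\mu]_HR_z$ is an $H$-test.
\item[(b)] Let $H\subseteq K$, let $\tau$ be a $K$-test, and let $\mu\subseteq K\setminus H$. Then $[\mu]_H\tau$ is an $H$-test if $\mu$ has at most one element, or if $\mu$ has two elements and $\pi_H\tau$ vanishes on $H$-factors. In particular, $H$-null factors are $K$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Properties (T1) and (T3) are immediate. No nonempty proper subset of $\mu$ has its sum in $H$, which gives (T2). For (T4), let $h=|u|$. By \eqref{eq:square} and \eqref{eq:dp}, $R_{u\odot u^t}=R_u^{[2]}$ in $\Ob$, and this is $g_h^{[2]}$ plus the products of unordered pairs of distinct monomials of $R_u$. These products contribute $\pi_H(u)[\mu]_HR_u$, while $[\mu]_Hg_h^{[2]}$ is constant by \eqref{eq:square}.

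(b) For $H$-factors $u,v$ and $k\notin H$ we have $[\{k\}]_H\pi_K(u)=0$. So in each case $[\mu]_H(\pi_K(u)\tau(v))=\pi_H(u)[\mu]_H\tau(v)$. Now apply $[\mu]_H$ to (T1)--(T4).
\end{proof}

\begin{lemma}\label{lem:descent}
Let $y$ be $H$-null of size $s$. Put $\chi=w+y$, and colour $a\in(0,s)\setminus H$ by $c(a)=(\chi(a),\rho_s(a))$. For $\phi\in\{\chi,\chi+\rho_s,\rho_s\}$ let
\[B_\phi=\{a\in(0,s)\setminus H:\phi(a)\ne\phi(1)\}.\]
Let $K\supseteq H$ be a proper subgroup of $\Z$.
\begin{enumerate}
\item[(a)] Viewed on $\Z/s\Z$, the colouring $c$ is admissible. In particular $B_\phi=s-B_\phi$.
\item[(b)] Suppose $k\in B_\phi\subseteq K$. For $\phi=\chi$, the factor $y[k,s]$ is $K$-null. For the other two choices of $\phi$, the factor $y[0,k]$ is $K$-null.
\item[(c)] Suppose $z+w$ is constant off $K$ for every $H$-factor $z$. If $k,k'\in K\setminus H$, $k+k'<s$, and $c(1),c(k),c(k')$ are distinct, then $w[k,s-k']$ is $K$-null.
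\end{enumerate}
\end{lemma}

\begin{proof}
(a) Iterate the identity $R_y=g_s+\sum_p\chi(p)g_pR_{y[p,s]}$, given by \eqref{eq:tele}, and use Lemma~\ref{lem:tests}(a). For distinct $a,b\notin H$ with sum $s$, the coefficient of $g_ag_b$ is $\chi(a)+\chi(b)$. So $c(a)=c(s-a)$. For distinct $a_1,a_2,a_3\notin H$ with sum $s$, the coefficient of $g_{a_1}g_{a_2}g_{a_3}$ is
\[\sum_{i\ne j}\chi(a_i)(y_{a_i+a_j}+w_{a_j})=\sum_{i\ne j}\chi(a_i)\rho_s(a_j),\]
where we used $y_{s-a}=w_a+\rho_s(a)+\chi(a)$. This is the determinant with rows $(1,c(a_i))$. It vanishes only if two of the colours agree.

(b) Let $\tau$ be a $K$-test. By Lemma~\ref{lem:tests}(b), $g_k$ has coefficient zero in $\tau(y)$. For $\phi=\chi$, apply \eqref{eq:ttele} to whichever of $y,\bar y$ agrees with $w$ off $K$; the coefficient is $\tau_0(y[k,s])$. For $\phi=\chi+\rho_s$, apply this to $y^\circ$ and $s-k$.

Let $\phi=\rho_s$, and let $z$ be $y$ or $w[0,s]$. Form $\hat z$ by changing the letters at all $p<s/2$ with $z_p+z_{s-p}\ne\rho_s(1)$. These positions lie in $K$, and off $H$ they are the elements of $B_\phi$ below $s/2$. Off $K$, the word $z[k,s]$ is an image of $z[0,s-k]$. So by (T2), the coefficient of $g_k$ in $\tau(z)+\tau(\hat z)$ is $\tau_0(z[0,s-k])$ if $k\ne s/2$, and zero if $k=s/2$.

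If $s$ is even and $\rho_s(1)=1$, then $s/2\in K$ and $\hat z$ is an image of $u\odot u^t$, where $u=\hat z[0,s/2]$. By (T4), the coefficient of $g_k$ in $\tau(\hat z)$ is zero if $k\ne s/2$, and $\tau_0(z[0,s/2])$ if $k=s/2$. In all other cases $k\ne s/2$, and by (T3) the coefficient of $g_k$ in $\tau(\hat z)$ is the same for both choices of $z$. Adding the results for the two choices gives $\tau_0(y[0,s-k])=0$ in every case. Now replace $k$ by $s-k$.

(c) Let $\tau$ be a $K$-test. Complement an $H$-factor if necessary, and apply $\pi_H$ to \eqref{eq:ttele}. Induction on size shows that $\pi_H\tau$ vanishes on $H$-factors. So, by Lemma~\ref{lem:tests}(b), $g_kg_{k'}$ has coefficient zero in $\tau(y)$.

Choose $y^1\in\{y,\bar y\}$ and $y^2\in\{y^\circ,y^t\}$ agreeing with $w$ off $K$, and put $e_i=y^i+w$. Since $y^1[p,s]$ is an image of $y^2[0,s-p]$, two applications of \eqref{eq:ttele} give
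\[\tau(y)=\sum_{p,p'\in K,\ p+p'<s}e_1(p)e_2(p')\,g_pg_{p'}\,\tau(y^2[p',s-p]).\]
Off $K$, the word $w[k',s-k]$ is an image of $w[k,s-k']$. So the coefficient of $g_kg_{k'}$ is
\[\bigl(e_1(k)e_2(k')+e_1(k')e_2(k)\bigr)\,\tau_0(w[k,s-k']).\]
The pair $(e_1,e_2)$ relabels the four colours, sending $c(1)$ to zero. Hence the first factor is $1$.
\end{proof}

The next lemma uses a test that carries information modulo $4$.

\begin{lemma}\label{lem:sign}
Let $H=m\Z$, and let $\chi$ be an even, nonconstant, $H$-periodic function on $\Z\setminus H$. Suppose that, off $H$, the functions $w+w'$, $\kappa_m$ and all $\rho_h$ with $h\in H$ belong to $V=\{0,1,\chi,\chi+1\}$. Call $h\in H$ \emph{symmetric} if $\rho_h=0$ off $H$, or if $h$ is odd and $\rho_h=1$ off $H$. Suppose that $s$ is symmetric and that some $H$-null factor of size $s$ equals $w+\chi$ off $H$. Then $m$ has a divisor $d$, with $1<d<m$, such that $w[0,s]$ is $d$-folded and $\chi$ is constant off $d\Z$.
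\end{lemma}

\begin{proof}
We work in degrees at most $n$. Off $H$, every $H$-factor $z$ satisfies $z+w\in V$ and $z+z^\circ=\rho_{|z|}$. For symmetric $h$, change letters of $w[0,h]$ in $H$ to obtain a palindrome or antipalindrome $x^h$. Add $\chi$ off $H$ to obtain $y^h$, and let $E_h\in\Ob$ be the class of $\frac12(R_{x^h}-R_{y^h})$.

Suppose the conclusion fails. Let $J\subseteq\Ob$ be the ideal generated by the $g_j$ with $j\in H$. For symmetric $h\ge s$, Lemma~\ref{lem:pal} shows that $E_h\notin J$, and that $E_h\notin J+\F g_{h/2}^{[2]}$ if $h/2\in H$. By \eqref{eq:square}, an element $g_j^{[2]}$ with $j\in H$ lies in $J$ only if it lies in $A_H$. So $1$, these $E_h$, and those $g_j^{[2]}$ with $j\in H$ that are not in $A_H$ are linearly independent modulo $J$. They therefore extend to a homogeneous basis of the free graded $A_H$-module $\Ob$. Let $\lambda:\Ob\to A_H$ be the coordinate of $E_s$. It kills $A_H$, all $g_j^{[2]}$ with $j\in H$, and all $E_h$ with $h\ne s$.

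Let $\A\subseteq\Omega$ be the subring generated by the $g_j$ with $j\in H$. If $\rho_h=1$ off $H$ for some even $h\in H$, then $h/2\in H$. In that case $\rho_j=1$ off $H$ for all $j\in2H$, and \eqref{eq:square} and \eqref{eq:dp} show that $\A$ is closed under $f\mapsto f^{[2]}$. If moreover $R_u=f+2g$ with $f\in\A$, then
\begin{equation}\label{eq:fold}
\pm R_{u\odot u^t}=f^{[2]}+2(fg+g^2),\qquad f^{[2]}\in\A.
\end{equation}

We claim that $R_z\in\A+2\Omega$ for each $H$-factor $z$, and induct on $h=|z|$. By \eqref{eq:mult} we may change letters in $H$ freely. If $\rho_h$ is nonconstant off $H$, we can make $z$ an image of $w[0,h]$. If $h$ is symmetric, we can make $z$ a palindrome or antipalindrome, so that $R_z\equiv R_{x^h}\pmod 2$. Otherwise we can make $z=u\odot u^t$, and \eqref{eq:fold} applies. This proves the claim.

For $R_z=f+2g$ with $f\in\A$, define $\tau(z)=\lambda(g)$. This is well defined. Indeed, if $f\in\A\cap2\Omega$ is written as a polynomial in the $g_j$, its squarefree monomials have even coefficients, so $f/2\in\A+\sum_{j\in H}\A g_j^{[2]}$ and $\lambda(f/2)=0$. Properties (T1) and (T2) follow from the $A_H$-linearity of $\lambda$, and (T4) follows from \eqref{eq:fold}.

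To check (T3), let $z=u\bigstar v\bigstar'u'$ be a palindromic or antipalindromic $H$-factor with $|u|=|u'|\in H$. Change $\bigstar$ and then $\bigstar'$. Since $v\bigstar'u'$ is an image of $u\bigstar v$, the total change in $\tau(z)$ is
\[\pi_H(u)\bigl(\tau(u\odot v)+\tau(u\cdot v)\bigr)+\tau(u)\pi_H(u)\pi_H(v)=\pi_H(u)^2\tau(v)=0.\]
Changing the middle letter of a palindrome, if it is in $H$, also leaves $\tau$ unchanged, by (T2). So $\tau(z)$ is $\tau(x^h)$ or $\tau(y^h)$, where $h=|z|$. These differ by $\lambda(E_h)\in\F$.

Thus $\tau$ is an $H$-test. But $x^s$ and $y^s$ are both $H$-null, while $\tau(x^s)+\tau(y^s)=\lambda(E_s)=1$. This is a contradiction.
\end{proof}

\subsection{Finding a common block}

\begin{proposition}\label{prop:block}
At least one of the following holds.
\begin{enumerate}
\item[(A)] $w'\in\Orb(w)$.
\item[(B)] $n$ is even, and $w,w'$ are both $(n/2)$-folded.
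\item[(C)] $w=\gamma\bullet\zeta$ and $w'=\delta\bullet\eta$, where $\eta\in\Orb(\zeta)$ and $|\zeta|>1$.
\item[(D)] $w=\gamma\ast\zeta$ and $w'\in\Orb(\delta\ast\zeta)$, where $\ast\in\{\circ,\diamond\}$ and $|\zeta|>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that if $d>1$ divides $n$ and $w+w'$ is constant off $d\Z$, then (C) holds when $w$ is $d$-folded, and (D) holds when $\kappa_d$ is constant off $d\Z$.

\emph{Step 1: two colours.} By Lemma~\ref{lem:descent}(a) with $H=n\Z$, the word $w+w'$ is a palindrome. Suppose $(w+w',\rho_n)$ takes at most two values away from $n/2$. Then one of $w+w'$, $w+(w')^\circ$ and $\rho_n$ is constant there. In the first two cases, an image of $w'$ differs from $w$ at most at $n/2$, and Lemma~\ref{lem:middle} gives (A). In the third case, either (B) holds, or $w,w'$ are both palindromes or both antipalindromes. For such words, (A) holds if $w+w'$ is constant, and otherwise Lemma~\ref{lem:pal} with $m=n$ gives (C). From now on we assume that at least three values occur away from $n/2$.

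\emph{Step 2: an extremal choice.} A \emph{state} is a pair $(y,S)$ as follows. The set $S\subseteq[1,n]$ is nonempty, $m=\gcd S$ divides $n$, $H=m\Z$, and $y$ is an $H$-factor of size $\max S$. We require:
\begin{enumerate}
\item[(S1)] $\chi=w+y$ is $H$-periodic and nonconstant off $H$; and either $y=w'$, or $w+w'$ is constant off $H$.
\item[(S2)] $y[0,s]$ is $H$-null for every $s\in S$.
\item[(S3)] If $L\supseteq H$ and all $\rho_s$ with $s\in S$ are $L$-periodic, then so is $\kappa_m$.
\item[(S4)] Either $S=\{n\}$, or $S$ contains an even multiple of $m$ and an odd multiple other than $m$.
\end{enumerate}
The pair $(w',\{n\})$ is a state. Choose a state with $m$ minimal. Call $s\in S$ \emph{long} if $s\ge\min(2m,n)$. For $s\in S$ we use the notation $c$, $B_\phi$ of Lemma~\ref{lem:descent} for $y[0,s]$.

\emph{Claim 1. If $s$ is long, $\phi\in\{\rho_s,\chi+\rho_s\}$ and $B=B_\phi\ne\emptyset$, then $\chi$ is constant off the subgroup $K=d\Z$ generated by $H$ and $B$.}

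Otherwise we show that $(y,S\cup B)$ is a state, although $d<m$. The colours of $B$ do not occur off $K$, so \eqref{eq:shift} gives (S1). Lemmas~\ref{lem:tests}(b) and \ref{lem:descent}(b) give (S2). The old (S3) and Lemma~\ref{lem:steps}(a),(b) give the new (S3).

For (S4), first note that $s\ge3d$. This is clear if $s\ge2m$. If $S=\{n\}$, then $n=2d$ would give $B=\{n/2\}$, which Step 1 excludes. If $s/d$ is odd, use $s$ and the even multiple of $d$ in a pair $k,s-k\in B$. If $s/d$ is even, use $s$ and any odd multiple of $d$ in $S\cup B$; should that multiple be $d$, it lies in $B$ and we use $s-d$ instead. This proves Claim 1.

\emph{Claim 2. Let $K=d\Z$ be generated by the $a\notin H$ with $\chi(a)\ne\chi(1)$, and suppose $d>1$. Then $\kappa_m$ is $K$-periodic, and $\rho_s$ is constant off $K$ for every long $s$.}

As $\chi$ is even and $H$-periodic, $d$ is a proper divisor of $m$, and $d=\gcd B_\chi$ for each $s\in S$. By \eqref{eq:shift}, each $\rho_s$ with $s\in S$ is $K$-periodic. By (S3) so is $\kappa_m$, and hence $\kappa_{2m}=0$ off $K$. Also $w+w'$ is constant off $K$.

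Suppose $\rho_s$ is nonconstant off $K$ for a long $s$. We show that $(w[0,s]^\circ,\{s\}\cup B_\chi)$ is a state. Its difference function is $\rho_s$, so (S1) holds. For $k\in B_\chi$, its prefix of size $s-k$ agrees off $K$ with an image of $y[k,s]$, so Lemma~\ref{lem:descent}(b) gives (S2). Lemma~\ref{lem:steps}(a),(b) gives (S3), since $\gcd B_\chi$ divides $m$. Finally (S4) follows as before. This contradicts minimality and proves Claim 2.

\emph{Step 3: suppose that, off $H$, every long $s$ has $\rho_s\in V=\{0,1,\chi,\chi+1\}$.} The function $\rho_m$ is trivially $H$-periodic, so (S3) shows that $\kappa_m$ is $H$-periodic. By Step 1, $S\ne\{n\}$. So (S4) and Lemma~\ref{lem:steps}(c) show that $\kappa_m$ and all $\rho_h$ with $h\in H$ lie in $V$, and that $\rho_h$ depends only on the parity of $h/m$.

If some long $s$ is symmetric, apply Lemma~\ref{lem:sign} to $y[0,s]$. Then $w[0,s]$ is $d$-folded and $w+w'$ is constant off $d\Z$. As $s\ge2m$ and $w$ has period $2m$ off $H$, all of $w$ is $d$-folded, and (C) holds.

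Suppose no long $s$ is symmetric. If $\rho_s=1$ off $H$ for an odd multiple $s$ of $m$, then $s$ is odd, since $\rho_s(s/2)=0$ otherwise. So $\rho_m\in\{\chi,\chi+1\}$ and $\rho_{2m}\in\{1,\chi,\chi+1\}$. If $\rho_{2m}=1$, then $w,w'$ are $m$-folded and $w'[0,m]\in\Orb(w[0,m])$, which is (C). Otherwise $\kappa_m$ is constant and $\rho_n\in\{\chi,\chi+1\}$. Then an image of $w'$ agrees with $w$ off $H$, which gives (D).

\emph{Step 4: three colours.} We may now fix a long $s$ for which $c$ takes at least three values. All three sets $B_\phi$ are nonempty. By Lemma~\ref{lem:gallai}, one of them lies in a proper subgroup containing $H$. By Claim 1, so does $B_\chi$. Thus Claim 2 applies, with $K=d\Z$ generated by $B_\chi$. By the two claims, each $B_\phi$ lies in $K$ and generates $K$ together with $H$.

We have $c(d)\ne c(1)$. This is clear if $\chi$ is constant on $K\setminus H$. If it is not, Lemma~\ref{lem:gallai} for $K/s\Z$ gives a subgroup $L$, with $H\subseteq L\subsetneq K$, such that at most two colours occur on $K\setminus L$. If $c(d)=c(1)$, then at most two colours occur off $L$. So $L$ contains some $B_\phi$, which is impossible. Now choose $\phi$ with $\phi(d)=\phi(1)$, and put $B=B_\phi$.

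The hypothesis of Lemma~\ref{lem:descent}(c) holds. Indeed, $w+w'$ and all long $\rho_{s'}$ are constant off $K$. If $S\ne\{n\}$, then (S4) and Lemma~\ref{lem:steps}(c) give the same for $\kappa_m$ and for every $\rho_h$ with $h\in H$.

For $k\in B$ the colours $c(1),c(d),c(k)$ are distinct. In particular $k\ne s-d$, so $k+d<s$ and
\begin{equation}\label{eq:null}
w[d,s-k]\text{ is $K$-null.}
\end{equation}
By Lemma~\ref{lem:descent}(a) for this factor, and the constancy of $\rho_s$ off $K$,
\[\kappa_d(a)=\kappa_d(s-k-d-a)=\kappa_d(a+k)\qquad(a\notin K,\ 0<a<s-k-d).\]
Equivalently $\kappa_k(a)=\kappa_k(a+d)$. So, for the subgroup $K$, each $k\in B$ is a step of $w[0,s]$. By Lemma~\ref{lem:steps}(b),(c), the function $\kappa=\kappa_d$ is even and $K$-periodic, and $\rho_h=\rho_s+\frac{h-s}{d}\kappa$ off $K$ for $h\in K$.

If $\kappa$ is constant, then (D) holds. If $s$ is even and $\rho_s=1$ off $K$, then $s/2\in K$, so $w$ is $d$-folded and (C) holds. In the remaining case we use Lemma~\ref{lem:sign} with $K,\kappa$ in place of $H,\chi$. Every $h\equiv s\pmod{2d}$ is then symmetric.

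If $S\ne\{n\}$, then $\kappa_m=\frac md\kappa$ is constant off $K$, so $m/d$ is even. Thus either $m/d$ and $s/d$ are both even, or $m=s=n$ and $n/d$ is odd. In both cases $B$ contains an odd multiple of $d$, because $\gcd(m,B)=d$ and $B=s-B$. Let $k$ be the least one, and put $h=s-k-d$. By \eqref{eq:null} and Lemma~\ref{lem:sign}, $d$ has a divisor $e$, with $1<e<d$, such that $w[0,h]$ is $e$-folded and $\kappa$ is constant off $e\Z$. If $h\ge2d$, then $w$ is $e$-folded, since it has period $2d$ off $K$, and (C) holds.

\emph{Step 5: the case $h=d$.} Here $S=\{n\}$, $y=w'$, $n/d\ge5$ is odd, and $B=\{2d,n-2d\}$. We no longer need tests. If $\rho_n=1$ off $K$, then $n$ is odd and we twist both words, using Corollary~\ref{cor:twist}. So assume $\rho_n=0$ off $K$. Then $w[0,d]$ is an $e$-folded palindrome. It therefore consists of an odd number of blocks $\zeta,\bar\zeta,\ldots,\zeta$, where $|\zeta|=e$ and $\bar\zeta=\zeta^t$. If $\kappa=1$ off $e\Z$, this alternation continues through $w$, and (C) holds.

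Suppose $\kappa=0$ off $e\Z$. We derive a contradiction. Every letter of $w$ adjacent to a multiple of $d$ equals $w_1$. Two images of $w'$ agree with $w$ off $K$, and they differ from $w$ on $B_\chi$ and $B_{\chi+\rho_n}$ respectively. If $\rho_n(d)=1$, one of them differs from $w$ exactly on $B$; call it $v$, and put $p=2d$. If $\rho_n(d)=0$, let $v$ be either one, and put $p=d$. The first and last positions where $v$ and $w$ differ are $p$ and $n-p$.

Let $z$ be a subword of $w$ or $v$ with endpoints in $K$. By \eqref{eq:expand},
\begin{equation}\label{eq:top}
\partial_{|z|}R_z=1\quad(|z|\text{ odd}),\qquad \partial_{|z|-1}R_z=(-1)^{w_1}q_1\quad(|z|\text{ even}).
\end{equation}
Hence $R_w\ne-R_v$, and so $R_w=R_v$. Apply $\partial_i$ to \eqref{eq:tele} for $w,v$, where $i$ is the largest odd number not exceeding $n-p$. By degree, only the terms $p$ and $n-p$ survive, and \eqref{eq:top} gives
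\[(-1)^{w_p}R_{w[0,p]}+(-1)^{w_{n-p}}R_{w[n-p,n]}=0.\]
If $p=d$, the two summands are equal and nonzero. If $p=2d$, then $w[0,p]$ and $w[n-p,n]^\circ$ differ in exactly one letter, so their signed functions are unequal; by \eqref{eq:top} they are not opposite either. Both cases are impossible.
\end{proof}

\subsection{\texorpdfstring{Equality of ribbon Schur $Q$-functions}{Equality of ribbon Schur Q-functions}}
We can now prove the classification. The condition $r_\gamma=r_\delta$ in it is made explicit by (K2).

\begin{theorem}\label{thm:main}
Let $\alpha,\beta$ be ribbons. Then $\Qr_\alpha=\Qr_\beta$ if and only if there are $j,l\ge0$, an operation $\ast\in\{\circ,\diamond\}$, and factorizations into ribbons
\begin{align*}
\alpha&=\alpha_1\bullet\cdots\bullet\alpha_j\bullet(\gamma\ast\zeta)\bullet\varepsilon_1\bullet\cdots\bullet\varepsilon_l,\\
\beta&=\beta_1\bullet\cdots\bullet\beta_j\bullet\omega\bullet\eta_1\bullet\cdots\bullet\eta_l,
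\end{align*}
such that
\begin{enumerate}
\item $\alpha_i,\beta_i\in\{2,11\}$ for $1\le i\le j$;
\item $\omega\in\Orb(\delta\ast\zeta)$ for a ribbon $\delta$ with $r_\delta=r_\gamma$;
\item $\eta_i\in\Orb(\varepsilon_i)$ for $1\le i\le l$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any ribbon $u$, the ribbons $2\bullet u$ and $11\bullet u$ are transposes. So, as observed in \cite{BvW},
\begin{equation}\label{eq:twobullet}
\Qr_{2\bullet u}=\Qr_{11\bullet u}=\tfrac12\Qr_u^2.
\end{equation}
Suppose the factorizations exist. Theorem~\ref{thm:diamond} gives $\Qr_{\gamma\ast\zeta}=\Qr_\omega$. The equality persists when the left factors are attached, by \eqref{eq:twobullet}, and when the right factors are attached, by (K3).

Conversely, suppose $\Qr_\alpha=\Qr_\beta$. We induct on the common size, and apply Proposition~\ref{prop:block} with $w=\alpha$ and $w'=\beta$.

In case (A), which includes size $1$, take $j=l=0$, $\gamma=\delta=\square$ and $\zeta=\alpha$.

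In case (B), $\alpha=\alpha_1\bullet u$ and $\beta=\beta_1\bullet u'$ with $\alpha_1,\beta_1\in\{2,11\}$. By \eqref{eq:twobullet}, $\Qr_u=\pm\Qr_{u'}$, and the coefficient of a pure power shows that the sign is $+$. Apply the induction hypothesis to $u,u'$.

In case (C), (K3) gives $\Qr_{\gamma\bullet\zeta}=\Qr_{\delta\bullet\zeta}$, so $\Qr_\gamma=\Qr_\delta$ by Proposition~\ref{prop:cancel}(a). Apply the induction hypothesis to $\gamma,\delta$, and append the factors $\zeta,\eta$.

In case (D), let $\zeta'$ be as in Proposition~\ref{prop:cancel}(b). If $\zeta'=\zeta^t$, then $\gamma\ast\zeta$ and $\delta\ast\zeta$ are $|\zeta|$-folded with first block $\zeta$, and we are in case (C). Otherwise $r_\gamma=r_\delta$, and we take $j=l=0$.
\end{proof}

\begin{corollary}
If $|\alpha|$ is prime, then $\Qr_\alpha=\Qr_\beta$ if and only if $\beta\in\Orb(\alpha)$.
\end{corollary}

\begin{proof}
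Only one of the $\alpha_i,\gamma,\zeta,\varepsilon_i$ has more than one cell. The assertion is immediate unless it is $\gamma$. In that case $\delta\in\{\gamma,\gamma^\circ\}$ by (K2), and the twist carries orbits to orbits.
\end{proof}

\end{document}
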